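# A short proof of ballistic transport in the absolutely continuous spectrum of random operators on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenman and Warzel showed that, for a random potential on a regular tree, wave packets with energies in the absolutely continuous (*ac*) spectrum spread ballistically. We give a short, self-contained proof under weaker assumptions on the potential. It uses current conservation and only the first inverse moment of the imaginary part of the Green function.

## I. INTRODUCTION

On a tree, the *ac* spectrum of a random Schrödinger operator can reach far beyond the energies accessible to perturbation theory [2]. The theorem of Aizenman and Warzel [1] says that the motion is nevertheless ballistic throughout. This note derives that theorem directly from the recursion for the Green function.

### A. Earlier bounds on the dynamics

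Let $\mathcal T$ be the tree with root $0$ in which every vertex has $K\ge2$ children, and let $|x|$ be the distance from $x$ to the root. On $\ell^2(\mathcal T)$ consider
$$(H\psi)(x)=-\sum_{y\sim x}\psi(y)+V(x)\psi(x),\qquad G(x,y;\zeta)=\langle\delta_x,(H-\zeta)^{-1}\delta_y\rangle .$$
The time-averaged probability of lingering within distance $R$ of the root is, by Plancherel's identity,
$$
\begin{aligned}
\widehat{\Pr}_{\psi,\eta}(|x|<R)&:=2\eta\int_0^\infty e^{-2\eta t}\sum_{|x|<R}|(e^{-itH}\psi)(x)|^2\,dt\\
&=\frac\eta\pi\int\sum_{|x|<R}\big|((H-E-i\eta)^{-1}\psi)(x)\big|^2\,dE .
\end{aligned}\tag{1.1}
$$
Ballistic transport means that this is small when $R$ is a small multiple of the time $\eta^{-1}$. The following was known.

1. The motion is never faster than ballistic [1, Appendix B]. The general lower bounds of Guarneri [3] deteriorate with the dimension and give no power law on a tree.

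2. Klein [4] proved ballistic spreading at weak disorder.

3. Aizenman and Warzel [1] treated arbitrary disorder. They bound the inverse moment of $\operatorname{Im}G(0,0)$ of order $3+\delta$ by a bootstrap for its distribution function, with a separate argument for $K=2$. They then bound $\mathbb E|G(0,x)|^2$ through the free-energy function of [2], sub- and supermultiplicativity, and an induction over tilted measures.

4. Boutet de Monvel and Sabri [5] proved a weak-disorder version for universal covers of finite graphs, also from inverse moment bounds.

### B. The main result

We assume:

- **A1.** The variables $V(x)$ are independent and identically distributed, with $\mathbb E[V(0)^2]<\infty$.
- **A2.** They have a density satisfying $\varrho(v)\le B/(1+v^2)$ for some $B<\infty$.

As in [1], put
$$\sigma_{ac}(H):=\{E\in\mathbb R:\ \mathbb P(\operatorname{Im}G(0,0;E+i0)\neq0)>0\}.$$

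**Theorem 1.1.** *Assume A1–2, and let $\psi=f(H)\delta_0$ with $f\in L^2(\mathbb R)$.*

*(a) If $\operatorname{supp}f\subset\sigma_{ac}(H)$, there is $C(f)<\infty$ such that for all $b>0$*
$$\mathbb E\big[\widehat{\Pr}_{\psi,\eta}(|x|<b\,\eta^{-1})\big]\le C(f)\,b+o(1),\tag{1.2}$$
*where $o(1)$ does not depend on $b$ and vanishes as $\eta\downarrow0$.*

*(b) If $f$ merely vanishes almost everywhere outside $\sigma_{ac}(H)$, then*
$$\lim_{b\downarrow0}\ \limsup_{\eta\downarrow0}\ \mathbb E\big[\widehat{\Pr}_{\psi,\eta}(|x|<b\,\eta^{-1})\big]=0 .$$

Part (a) is the main theorem of [1]. Some remarks on the statement and its proof follow.

1. The hypotheses of [1] imply ours. There a moment of order $r>12$ is required, along with a regularity condition that includes $\varrho(v)\le\frac c2\,\mathbb P(|V(0)-v|<1)$. On this event $1+v^2\le3(1+V(0)^2)$, which gives A2. A similar observation is made in [9].

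2. The support of $f$ has its usual meaning: the smallest closed set outside which $f$ vanishes almost everywhere. This matters, because under the hypothesis of (b) alone the linear bound (1.2) can fail. Appendix A gives a counterexample and checks that our proof covers every $f$ for which the argument of [1] is valid.

3. The proof treats all $K\ge2$ at once and uses none of the devices in item 3 of Section I A. It invokes no result of [1] or [2].

4. Several ideas are borrowed. From [1] come the route from an inverse moment to a second moment to transport, and the approximation (2.5). The zero–one argument is that of [2, Lemma 4.1]. Current conservation on trees appears in [6, 7]. The convexity of $|z-w|^2/\operatorname{Im}z$ was brought to the subject by Froese, Hasler and Spitzer [8]. Drogin and Smart [9] and Jakšić and Last [10] use near-equality in that convexity inequality to make independent Green functions nearly coincide, as we do in Step 3 of Section II D. Those works compare with the free Green function at weak disorder. Here the reference point is itself random, and a weight compensates for this. The weight comes from joining two independent trees, a device familiar from [11].

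## II. PROOF OF BALLISTIC TRANSPORT

### A. The recursion and two estimates

Let $\zeta=E+i\eta$ with $\eta>0$. Let $\mathcal T_x$ consist of $x$ and its descendants, and let $\Gamma_x$ be the diagonal Green function at $x$ of $H$ restricted to $\mathcal T_x$. The Schur complement formula gives
$$\Gamma_x=\frac1{V(x)-S_x},\qquad S_x:=\zeta+\sum_{y\text{ child of }x}\Gamma_y,\qquad \operatorname{Im}\Gamma_x=|\Gamma_x|^2\operatorname{Im}S_x .\tag{2.1}$$
At the root we write simply $V,S,\Gamma$, and we label the root's children $1,\dots,K$. Thus $\Gamma_1,\dots,\Gamma_K$ are independent copies of $\Gamma=G(0,0;\zeta)$, and they are independent of $V$.

If $x$ has parent $x_-$, then
$$G(0,x)=G(0,x_-)\,\Gamma_x,\qquad G(0,x)=\frac{A_x}{V(x)-S_x-w_x}.\tag{2.2}$$
Here $A_x$ and $w_x$ are the $(0,x_-)$ and $(x_-,x_-)$ entries of the Green function on $\mathcal T\setminus\mathcal T_x$. To see this, restrict the equation $(H-\zeta)G(0,\cdot)=\delta_0$ to $\mathcal T_x$, which gives the first identity. Its restriction to the complement gives $G(0,x_-)=A_x+w_xG(0,x)$, and hence the second. The second identity also holds at the root, with $A_0=1$ and $w_0=0$.

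Averages over one value of the potential are estimated by A2:
$$\mathbb E\Big[\frac{1+V^2}{|V-\xi|^2}\Big]\le\frac{\pi B}{\operatorname{Im}\xi}\qquad(\operatorname{Im}\xi>0).\tag{2.3}$$
In particular $\mathbb E[\operatorname{Im}\Gamma]\le\pi B$, so the spectral measure $\mu$ of $\delta_0$ obeys Wegner's bound $\mathbb E[\mu(d\lambda)]\le B\,d\lambda$. Also $\mathbb P(|\Gamma|>t)\le2B/t$. Hence $\Gamma$, $S$ and $1/\Gamma=V-S$ are tight (bounded in probability) as $\zeta$ ranges over a bounded set.

Everything will be controlled by
$$m=m(\zeta):=\mathbb E\big[1/\operatorname{Im}\Gamma\big].$$
This is finite, since $1/\operatorname{Im}\Gamma\le(|V|+|\zeta|+K/\eta)^2/\eta$. Jensen's inequality and $\operatorname{Im}S\ge\operatorname{Im}\Gamma_1$ give
$$m\ge(\pi B)^{-1},\qquad \mathbb E[1/\operatorname{Im}S]\le m.\tag{2.4}$$
Below, $C$ denotes constants depending only on $K$, $\varrho$ and an upper bound for $|\zeta|$.

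**Proposition 2.1.** *For every $n\ge0$,* $\ \displaystyle\sum_{|x|=n}\mathbb E|G(0,x;\zeta)|^2\le C\,m(\zeta)^2$.

Let $\mathcal D$ be the set of real $E$ for which $\operatorname{Im}\Gamma(\zeta)$ does *not* tend to $0$ in probability as $\zeta\to E$ in the upper half-plane. Clearly $\sigma_{ac}(H)\subset\mathcal D$.

**Proposition 2.2.** *For every $E\in\mathcal D$,* $\ \limsup_{\zeta\to E}m(\zeta)<\infty$.

We first deduce the theorem, and then prove the two propositions.

### B. The main result, given the two estimates

*Proof of Theorem 1.1.* Wegner's bound gives $\mathbb E\|\psi\|^2\le B\|f\|_2^2$. With the spectral theorem, it also gives
$$\frac\eta\pi\int\mathbb E\big\|(H-E-i\eta)^{-1}(f(H)-f(E))\delta_0\big\|^2dE\le B\int\frac{\|f(\cdot+\eta t)-f\|_2^2}{\pi(1+t^2)}\,dt=:\varepsilon(\eta)^2 .$$
By continuity of translations in $L^2$, $\varepsilon(\eta)\to0$ as $\eta\downarrow0$. Put
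$$L_b(\zeta):=\eta\sum_{|x|<b/\eta}\mathbb E|G(0,x;\zeta)|^2.$$
By (1.1) and the triangle inequality in $L^2$,
$$\Big|\,\mathbb E\big[\widehat{\Pr}_{\psi,\eta}(|x|<b/\eta)\big]^{1/2}-\Big(\frac1\pi\int|f(E)|^2L_b(E+i\eta)\,dE\Big)^{1/2}\Big|\le\varepsilon(\eta).\tag{2.5}$$

For (a) we need only $\operatorname{supp}f\subset\mathcal D$. The set $\mathcal D$ is bounded, by the standard argument in Appendix B, so $\operatorname{supp}f$ is compact. Proposition 2.2 then yields $M<\infty$ with $m(E+i\eta)\le M$ for all $E\in\operatorname{supp}f$ and all small $\eta$. By Proposition 2.1, $L_b\le CM^2(b+\eta)$ there. The left side of (1.2) is therefore at most
$$CM^2\|f\|_2^2\,(b+\eta)+2\varepsilon(\eta)^2 .$$

For (b), split $f=f1_I+f1_{I^c}$ with $I\subset\sigma_{ac}(H)$ compact. By (a), the double limit is at most $2B\|f1_{I^c}\|_2^2$. This can be made arbitrarily small by inner regularity. ∎

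### C. From the inverse moment to the second moment

*Proof of Proposition 2.1.* Define the current $j_x:=|G(0,x)|^2\operatorname{Im}S_x$. By (2.1) and (2.2), $j_0=\operatorname{Im}\Gamma$ and $j_x=\eta|G(0,x)|^2+\sum_{y\text{ child of }x}j_y$. Hence
$$\sum_{|x|=n}j_x+\eta\sum_{|x|<n}|G(0,x)|^2=\operatorname{Im}\Gamma.\tag{2.6}$$
Thus $\sum_{|x|=n}\mathbb E[j_x]\le\pi B$, and it suffices to prove $\mathbb E|G(0,x)|^2\le Cm^2\,\mathbb E[j_x]$. Conditioning on the potential outside $\mathcal T_x$ fixes $A_x$ and $w_x$ in (2.2). So it is enough to show, for every fixed $w$ with $\operatorname{Im}w\ge0$, that $g:=(V-S-w)^{-1}$ satisfies
$$\mathbb E\big[|g|^2\operatorname{Im}S\big]\ge\frac1{2m(1+|w|^2)},\qquad \mathbb E|g|^2\le\frac{Cm}{1+|w|^2}.\tag{2.7}$$

The first bound follows from Jensen's inequality and (2.4), because
$$\frac1{|g|^2\operatorname{Im}S}\le(1+|w|^2)\,\frac{1+|V-S|^2}{\operatorname{Im}S}=(1+|w|^2)\Big(\frac1{\operatorname{Im}S}+\frac1{\operatorname{Im}\Gamma}\Big).$$

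For the second, (2.3) and (2.4) give $\mathbb E[(1+V^2)|g|^2]\le\pi Bm$. In view of
$$wg=(V-\zeta)g-1-\sum_{j=1}^K\Gamma_jg,$$
it remains to bound $\mathbb E|\Gamma_1g|^2$. Let $h:=(V-\zeta-w-\sum_{j\ge2}\Gamma_j)^{-1}$, so that $\Gamma_1g=h/(V(1)-S_1-h)$. Averaging over $V(1)$ by (2.3),
$$\mathbb E|\Gamma_1g|^2\le\pi B\,\mathbb E\Big[\frac{|h|^2}{\operatorname{Im}h}\Big]\le\pi B\,\mathbb E\Big[\frac1{\operatorname{Im}\Gamma_2}\Big]=\pi Bm .\qquad∎$$

### D. Boundedness of the inverse moment

Because the root has at least two children, $m$ cannot be large merely on account of rare events. The next lemma expresses this.

**Lemma 2.3.** *Let $Q:=(1+|S|^2)/\operatorname{Im}S$. Then*
$$m\le C\,\mathbb E[Q],\qquad \mathbb E[Q]\le C\,\mathbb E[1/\operatorname{Im}S],\qquad \mathbb E\big[(\operatorname{Im}S)^{-2}\big]\le m^2 .$$
*Consequently $(m\operatorname{Im}S)^{-1}$ cannot tend to $0$ in probability along a bounded sequence of $\zeta$.*

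*Proof.* The three bounds follow, in order, from
$$\frac1{\operatorname{Im}\Gamma}=\frac{|V-S|^2}{\operatorname{Im}S}\le(1+V^2)Q,\qquad \frac{|\Gamma_j|^2}{\operatorname{Im}S}\le\frac{|\Gamma_j|^2}{\operatorname{Im}\Gamma_j}=\frac1{\operatorname{Im}S_j},\qquad(\operatorname{Im}S)^2\ge\operatorname{Im}\Gamma_1\operatorname{Im}\Gamma_2 .$$
So $(m\operatorname{Im}S)^{-1}$ is bounded in $L^2$, hence uniformly integrable, and its mean stays away from $0$. ∎

*Proof of Proposition 2.2.* Since $E\in\mathcal D$, there are $\zeta_n'\to E$ and $a>0$ with $\mathbb P(\operatorname{Im}\Gamma(\zeta'_n)>a)\ge a$. Suppose that $m(\zeta_n)\to\infty$ along some sequence $\zeta_n\to E$.

We drop the index $n$. The symbols $\Gamma,S,Q,m$ refer to $\zeta_n$. We write $\gamma,s$ for the values of $\Gamma,S$ at $\zeta'_n$, with the same potential. A random variable is called $o(m)$ if its ratio to $m$ tends to $0$ in probability. We shall show that $1/\operatorname{Im}S=o(m)$, contradicting Lemma 2.3.

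*Step 1: $1/\operatorname{Im}\gamma$ is tight.* Since $\operatorname{Im}\gamma\ge|\gamma|^2\max_j\operatorname{Im}\gamma_j$,
$$\mathbb P(\operatorname{Im}\gamma\le t^3)\le\mathbb P(|\gamma|\le t)+\mathbb P(\operatorname{Im}\gamma\le t)^K .$$
As $1/\gamma$ is tight, the number $q:=\lim_{t\downarrow0}\limsup_n\mathbb P(\operatorname{Im}\gamma\le t)$ satisfies $q\le q^K$. But $q\le1-a$, so $q=0$.

(If $\zeta_n=\zeta_n'$, the proof ends here. The remaining steps supply the uniformity in the energy.)

*Step 2: a weighted comparison of the two energies.* By (2.1), $\Gamma-\gamma=\Gamma\gamma\,(S-s)$. Hence
$$X:=\frac{|\Gamma-\gamma|^2}{\operatorname{Im}\Gamma}=|\gamma|^2\,Y,\qquad\text{where}\quad Y:=\frac{|S-s|^2}{\operatorname{Im}S}.$$
Let $X_j$ be the analogue of $X$ at the child $j$. Take an independent copy of the whole tree and its potential, marked by $*$. Define the weight
$$W:=\frac{\operatorname{Im}\gamma_*}{|V-s-\gamma_*|^2}=|\gamma|^2\,\frac{\operatorname{Im}s_*}{|V_*-s_*-\gamma|^2}.$$
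Both expressions equal $|\gamma\gamma_*|^2\operatorname{Im}s_*/|1-\gamma\gamma_*|^2$. By Step 1, $1/W$ is tight. We claim that
$$\sum_{j=1}^K\mathbb E[WX_j]\le\mathbb E[WY],\qquad \mathbb E\big[W\,(Y+1/\operatorname{Im}S)\big]\le Cm .\tag{2.8}$$

For the first claim, the two expressions for $W$ give
$$WX_j=\frac{X_j\operatorname{Im}\gamma_*}{|V-\zeta'-\gamma_*-\sum_k\gamma_k|^2},\qquad WY\ge\sum_{j=1}^K\frac{X\operatorname{Im}\gamma_{*j}}{|V_*-\zeta'-\gamma-\sum_k\gamma_{*k}|^2}.$$
All these fractions have the same law. Each involves $K+1$ independent, identically distributed trees, which enter the denominator symmetrically, and takes the two factors of its numerator from two different trees.

For the second claim, $S-s=\gamma^{-1}-(V-S)$ implies
$$Y+1/\operatorname{Im}S\le\big(3(1+V^2)+2|\gamma|^{-2}\big)\,Q .$$
By (2.3), the average of $(1+V^2)W$ over $V$ and the average of $|\gamma|^{-2}W$ over $V_*$ are both at most $\pi B$. The variable $Q$ depends on neither $V$ nor $V_*$, and $\mathbb E[Q]\le Cm$ by Lemma 2.3 and (2.4). This proves (2.8).

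*Step 3: the contradiction.* Put
$$u:=\frac{\Gamma-\gamma}{\operatorname{Im}\Gamma},\qquad U:=\frac{S-s}{\operatorname{Im}S},$$
and define $u_j$ and $u_*$ like $u$. We have $\sum_j u_j\operatorname{Im}\Gamma_j=S-s-(\zeta-\zeta')$ and $\sum_j\operatorname{Im}\Gamma_j\le\operatorname{Im}S$. Expanding the squares therefore gives
$$\sum_j|u_j-U|^2\operatorname{Im}\Gamma_j\le\sum_jX_j-Y+2|\zeta-\zeta'|\,|U| .$$
Since $2|U|\le Y+1/\operatorname{Im}S$, it follows from (2.8) that
$$\mathbb E\Big[W\cdot m\operatorname{Im}\Gamma_j\cdot\frac{|u_j-U|^2}{m^2}\Big]\le C|\zeta-\zeta'|\longrightarrow0 .$$
Here $1/W$ is tight and $(m\operatorname{Im}\Gamma_j)^{-1}$ has mean $1$. Hence $u_j-U=o(m)$ for each $j$, and so $u_1-u_2=o(m)$. The pairs $(u,u_*)$ and $(u_*,u_1)$ have the same law as $(u_1,u_2)$. Therefore
$$u-U=(u-u_*)+(u_*-u_1)+(u_1-U)=o(m).$$

On the other hand, $u=U\gamma\,(V-\bar S)$ and $U=U\gamma\,(V-s)$, so
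$$\frac{|u-U|}{|\gamma|}=\frac{|S-s|\,|s-\bar S|}{\operatorname{Im}S}\ge\frac{(\operatorname{Im}s)^2}{\operatorname{Im}S}-\operatorname{Im}S .$$
The variables $1/\gamma$, $1/\operatorname{Im}s$ and $S$ are tight, and $m\to\infty$. We conclude that $1/\operatorname{Im}S=o(m)$, which is the desired contradiction. ∎

## APPENDIX A: ON TWO NOTIONS OF SUPPORT

This appendix explains the form of Theorem 1.1 and is not used in its proof.

By Proposition 2.2 and Markov's inequality, $\mathcal D$ is open. For almost every $E$ the limit $\Gamma(E+i0)$ exists almost surely. If such an $E$ lies in $\mathcal D$, then $E\in\sigma_{ac}(H)$ by Proposition 2.2 and Fatou's lemma. Thus $\sigma_{ac}(H)$ is a subset of full measure of the bounded open set $\mathcal D$.

The argument of [1] uses, for $I=\{f\ne0\}$, the statement
$$\lim_{t\downarrow0}\ \operatorname*{ess\,sup}_{\zeta\in I+i(0,1]}\mathbb P(\operatorname{Im}\Gamma(\zeta)\le t)=0.\tag{A.1}$$
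It is inferred there from the zero–one law, which however concerns one energy at a time. If (A.1) holds, then $\operatorname{supp}f\subset\mathcal D$ by the definition of $\mathcal D$, and Section II B proves (1.2). If $\operatorname{supp}f$ reaches the boundary of $\mathcal D$, then (A.1) fails, and (1.2) may fail with it.

For the example we quote one result [7, 12]: if $\varrho$ is a centered Gaussian density of sufficiently small variance, then $\sigma_{ac}(H)$ has positive Lebesgue measure. Gaussian densities satisfy both A1–2 and the hypotheses of [1].

**Proposition A.1.** *For such $\varrho$ there are $c>0$ and $f\in L^2(\mathbb R)$, vanishing outside $\sigma_{ac}(H)$, such that $\psi=f(H)\delta_0$ satisfies*
$$\liminf_{\eta\downarrow0}\mathbb E\big[\widehat{\Pr}_{\psi,\eta}(|x|<b/\eta)\big]\ge c\sqrt b\qquad\text{for } b=4^{-k},\ k\ge1 .$$

*Proof.* Let $E_0:=\sup\mathcal D$. Every neighborhood of $E_0$ meets $\sigma_{ac}(H)$ in a set of positive measure. Since $E_0\notin\mathcal D$, we have $\operatorname{Im}S\to0$ in probability as $\zeta\to E_0$.

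Nevertheless $\mathbb E[\operatorname{Im}\Gamma]\ge c_0>0$ near $E_0$. Indeed, the average of $\operatorname{Im}\Gamma$ over $V$ is $\pi$ times the Poisson integral of $\varrho$ at $S$. That integral is bounded below on bounded sets, and $S$ is tight.

Fix $b=4^{-k}$ and put $Z:=S-V$, so that $|g|=|Z+w|^{-1}$ in the notation of (2.7). The set $\Lambda:=\{z:\operatorname{Im}z\ge b(1+|z|^2)\}$ is a compact subset of the open upper half-plane. Hence there is $C_b$ with $\operatorname{Im}z/|z+w|^2\le C_b/(1+|w|^2)$ for all $z\in\Lambda$ and $\operatorname{Im}w\ge0$. Moreover $(1+|w|^2)^{-1}\le(1+|Z|^2)|g|^2$ always holds. Splitting according to whether $Z\in\Lambda$, we get
$$\mathbb E\big[|g|^2\operatorname{Im}S\big]\le\big(b+C_b\,\mathbb P(Z\in\Lambda)\big)\,\mathbb E\big[(1+|Z|^2)|g|^2\big].$$
The prefactor is at most $2b$ when $\zeta$ is close enough to $E_0$. For such $\zeta$ and $x\ne0$, (2.2) yields
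$$\mathbb E[j_x]\le2b\,\mathbb E\big[|G(0,x)|^2+|G(0,x_-)|^2\big].$$

Sum this over $1\le|x|<b/\eta$, where $\eta\le b/2$. The right side sums to at most $2b(K+1)L_b/\eta$. On the left there are at least $b/(2\eta)$ spheres, and by (2.6) each contributes at least $\max(c_0-L_b,0)$. Hence $c_0-L_b\le4(K+1)L_b$, that is, $L_b\ge c_0/(4K+5)$.

For each $k$ we thus obtain a set $I_k\subset\sigma_{ac}(H)$ of positive measure on which $L_{4^{-k}}(E+i\eta)\ge c_0/(4K+5)$ for all small $\eta$. Take $|f|^2:=\sum_k2^{-k}|I_k|^{-1}1_{I_k}$ and apply (2.5). ∎

## APPENDIX B: THE (KNOWN) ABSENCE OF *ac* SPECTRUM AT LARGE ENERGIES

We show that $\mathcal D$ is bounded, by a fractional-moment estimate in the manner of Aizenman and Molchanov [13]. Let $\phi:=\mathbb E[(\operatorname{Im}\Gamma)^{1/8}]$. From (2.1) we have $\zeta\Gamma=V\Gamma-1-\sum_k\Gamma_k\Gamma$, and so
$$|\zeta|^{1/4}(\operatorname{Im}\Gamma)^{1/8}=|\zeta\Gamma|^{1/4}(\operatorname{Im}S)^{1/8}\le\Big(1+|V\Gamma|^{1/4}+\sum_k|\Gamma_k\Gamma|^{1/4}\Big)\Big(\eta^{1/8}+\sum_j|\Gamma_j|^{1/4}(\operatorname{Im}S_j)^{1/8}\Big).$$
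By A2,
$$\sup_{\xi\in\mathbb C}\mathbb E\big[(1+|V|)^{1/2}|V-\xi|^{-1/2}\big]<\infty .$$
Use this to average first over $V$ and then over $V(1),\dots,V(K)$, with $S_1,\dots,S_K$ fixed. Since $\mathbb E[(\operatorname{Im}S_j)^{1/8}]\le\eta^{1/8}+K\phi$, the result is
$$|\zeta|^{1/4}\phi\le C_0\,(\eta^{1/8}+\phi),$$
with $C_0$ independent of $\zeta$. Thus $\phi\le\eta^{1/8}$ whenever $|\zeta|\ge(2C_0)^4$, and $\mathcal D$ contains no $E$ with $|E|>(2C_0)^4$. ∎
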